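\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hP}{{\hat\Phi}}
\newcommand{\hT}{{\hat{\mathbb{T}}}}
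\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Optimal relations among autoequivalences]
{On the optimal relations among autoequivalences of toric complete intersection Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every phase of a toric Calabi--Yau complete intersection $X$ gives an action of a lattice on $D^b(X)$. We compute the categorical index of unipotence of this action, and show that it never exceeds $\dim X+1$. We then determine from the toric data all relations that the action satisfies on complexified topological K-theory. For the algebraic Grothendieck group, we show that no such description exists.
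\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a smooth projective variety over $\bbC$, and let $M$ be the operator on K-theory given by tensoring with a very ample line bundle. Then
$$
(M-\id)^{\dim X+1}=0,\qquad (M-\id)^{\dim X}\neq 0 .
$$
The first formula comes from the Koszul complex of $\dim X+1$ sections without a common zero, and the second from the Hilbert polynomial. When $X$ is a Calabi--Yau complete intersection in a toric variety, its derived category has further presentations, called phases, and each has its own line bundles. Herbst and Walcher \cite{HW} found relations among the resulting autoequivalences. In this paper we ask for the best possible relations.

We fix some notation, leaving the details to section \ref{prelim}. Let $\bbP_\Sigma$ be a projective toric orbifold with coordinates $x_1,\dots,x_n$, graded by the lattice $\Lambda\cong\bbZ^k$, and put $\bbT=\Hom(\Lambda,\bbC^\times)$. Let $X\subset\bbP_\Sigma$ be a Calabi--Yau complete intersection of transversal polynomials $G_1,\dots,G_\ell$ of nef degrees $d_a$. We do not assume that they are generic. Adjoin variables $x_{n+a}=p_a$ of degree $-d_a$, write $w_i$ for the degree of $x_i$, and consider
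$$
W=\sum_{a=1}^\ell p_aG_a .
$$
The $n+\ell$ variables correspond to vectors $\hat v_i$ that span a cone $C$. A \emph{phase} is a chamber of the secondary fan. It determines a simplicial fan $\hP$ subdividing $C$, a semistable locus $U_\hP\subset\bbC^{n+\ell}$, and a category $\calc_\hP\cong D^b(X)$ of matrix factorizations of $W$. Each $q\in\Lambda$ acts on $\calc_\hP$ by a twist $\M^q$. A homogeneous polynomial $s$ of degree $q$ and R-degree $r$ defines the endofunctor
$$
\N(s)(A)=\cone\bigl(s:A\to\M^q(A)[r]\bigr).
$$
On K-theory we let $t^q\in\bbZ[\Lambda]$ act by the operator $M^q$ induced by $\M^q$. We regard elements of $\bbZ[\Lambda]$ as functions on $\bbT$, and we identify cones of $\hP$ and faces of $C$ with sets of indices.

The main result of \cite{HW} is that $\bigcirc_{i\in\cali}\N(x_i)\cong0$ whenever $\cali$ is not a cone of $\hP$. Consequently
\begin{equation}\label{kappa}
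\kappa_\cali=\prod_{i\in\cali}(t^{w_i}-1)
\end{equation}
annihilates $K_0(\calc_\hP)$ for these $\cali$. Mirror symmetry suggests that more is true. The $M^q$ should be local monodromies of the mirror family, so by the monodromy theorem their Jordan blocks should have size at most $\dim X+1$. The relations \eqref{kappa} do not imply this. They are shortened in \cite[Proposition 2, Remark 3]{HW} when some $p_a$ vanishes on the whole critical locus, but in general no $p_a$ does.

To state a sharp result we need a notion of unipotence for functors.

\begin{definition}\label{index}
Let $F$ be an exact autoequivalence of a triangulated category $\calc$. Put $\calu_{-1}=0$. For $j\ge0$, let $\calu_j$ be the smallest thick subcategory containing every object $A$ that is isomorphic, in $\calc/\calu_{j-1}$, to an even shift of $F(A)$. The \emph{index of unipotence} of $F$ is the least $\nu$ with $\calu_{\nu-1}=\calc$.
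\end{definition}

Let $h$ be a common multiple of the orders of the stabilizers of $\bbT$ on $U_\hP$, and put
$$
e_\hP=\dim\,(\Crit W\cap U_\hP)/\bbT .
$$

\begin{theorem}\label{first}
In every phase $\hP$ the following hold.
\begin{itemize}
\item[(a)] $\N(s_1)\circ\dots\circ\N(s_r)\cong0$ if and only if $s_1,\dots,s_r$ have no common zero on $\Crit W\cap U_\hP$.
\item[(b)] For every $q\in\Lambda$, the index of unipotence of $\M^{hq}$ is at most $e_\hP+1$. Equality holds if $q$ lies in the interior of the chamber of $\hP$.
\item[(c)] $e_\hP\le\dim X$, with equality in the geometric phase.
\end{itemize}
\end{theorem}

Part (a) contains the theorem of \cite{HW}. For generic $G_a$, Proposition \ref{critical} expresses $e_\hP$, and the criterion (a) for the coordinates $x_i$, in terms of the toric data. For $g\in\bbT$, let $e_g$ be the dimension of $(\Crit W\cap U_\hP)^g/\bbT$, with $\dim\emptyset=-1$. Let $\fb_j\subset\bbZ[\Lambda]$ be the ideal of functions that vanish at all $g$ with $e_g\ge j$.

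\begin{corollary}\label{Kzero}
The ideal $\fb_0\fb_1\cdots\fb_{e_\hP}$ annihilates the Grothendieck group $K_0(\calc_\hP)$. In particular, in every phase and for all $q_0,\dots,q_{\dim X}\in\Lambda$,
$$
\prod_{j=0}^{\dim X}\bigl(M^{hq_j}-\id\bigr)=0 .
$$
\end{corollary}

It remains to find \emph{all} linear relations among the $M^q$. We do this for the topological K-theory $\Ktop_*(\calc_\hP)\otimes\bbC$ of Blanc \cite{Bl}. When $X$ is a manifold, this is the full cohomology $H^*(X,\bbC)$. For a face $\tau$ of $C$, define ideals of $\bbC[\Lambda]$ by
\begin{align*}
\fa_\hP&=(\kappa_\cali : \cali\text{ is not a cone of }\hP),\\
\fa_\tau&=(t^{w_i}-1 : i\notin\tau),\\
\fc_\tau&=(\kappa_\cali : \tau\text{ is the smallest face containing }\cali).
\end{align*}
Thus $\fa_\hP$ is the ideal found in \cite{HW}. Let $L_{\hP,\tau}$ be the image of $\fc_\tau$ in $\bbC[\Lambda]/(\fa_\hP+\fa_\tau)$.

Let $\calb$ be the set of exponents of all monomials $p_ax^u$ with $\deg x^u=d_a$. Let $\vol(\tau)$ be the normalized volume of $\conv(\{0\}\cup(\calb\cap\tau^\perp))$ in $\tau^\perp$, with $\vol(C)=1$. For $\tau\subset\tau'$, let $\gamma(\tau,\tau')$ be the value at $1$ of Stanley's toric $g$-polynomial of the polytope whose cone is $\tau'/\tau$. It equals $1$ when $\tau'/\tau$ is simplicial. The integers
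\begin{equation}\label{mu}
\mu_\tau=\sum_{\tau'\supset\tau}(-1)^{\dim\tau'-\dim\tau}\,\gamma(\tau,\tau')\vol(\tau')
\end{equation}
depend neither on the phase nor on the coefficients of the $G_a$.

\begin{theorem}\label{second}
In every phase there are isomorphisms of $\bbC[\Lambda]$-modules
$$
\Ktop_i(\calc_\hP)\otimes\bbC\;\cong\bigoplus_{\codim\tau\equiv i\ (2)}L_{\hP,\tau}^{\oplus\mu_\tau}.
$$
The sum runs over the faces with $L_{\hP,\tau}\ne0$, and $\mu_\tau\ge0$ for these. Hence the ideal of all relations among the $M^q$ on $\Ktop_*(\calc_\hP)\otimes\bbC$ is
$$
\bigcap_{\tau:\ \mu_\tau\neq0}\bigl((\fa_\hP+\fa_\tau):\fc_\tau\bigr).
$$
\end{theorem}

One would like such a formula for the algebraic group $K_0(\calc_\hP)$ as well. There is none: even with complex coefficients, the annihilator varies with the $G_a$ (Proposition \ref{algebraic}). We bound it from both sides, but we do not determine it for an individual $X$.

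Several ingredients have a history. Part (a) of Theorem \ref{first} is a routine application of supports, as in \cite{BIK,Hi2}. The growth argument in part (b) is similar to the computation of the polynomial entropy of a line bundle in \cite{FFO}. The proof of part (c) combines an argument of Ambro \cite{Am} with the passage from a log Calabi--Yau variety to its Cox ring \cite{KO}, and with a special case of Musta\c t\u a's bounds for jet schemes \cite{Mu}. The closest precursor of Theorem \ref{second} is the description of the string cohomology of a Calabi--Yau hypersurface as a sum over dual faces, due to Borisov and Mavlyutov \cite{BM}. Hodge numbers and related decompositions for toric Landau--Ginzburg models are studied in \cite{HaL,Wa}. Our concern is the action of $\Lambda$ in an arbitrary phase, and its annihilator.

Sections \ref{supports} and \ref{locus} treat supports and the critical locus. Theorem \ref{first} and Corollary \ref{Kzero} are proved in section \ref{main}, and Theorem \ref{second} in section \ref{topological}. Section \ref{applications} contains applications and examples.

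\section{Preliminaries}\label{prelim}

Let $\Sigma$ be a projective simplicial fan of dimension $n-k$ whose $n$ primitive ray generators generate the lattice. Its class group $\Lambda$ is then free, and $\bbP_\Sigma=[U_\Sigma/\bbT]$ with $U_\Sigma\subset\bbC^n$ open. We assume that the $d_a$ are nef and that $\sum_ad_a=\sum_{i\le n}w_i$. We also assume that the common zero set of the $G_a$ in $U_\Sigma$ is non-empty, and that $dG_1,\dots,dG_\ell$ are independent along it. Then $X$ is a smooth orbifold of dimension $n-k-\ell$. Nefness is what makes the fan $\hat\Sigma$ of the total space of $\bigoplus_a\calo(-d_a)$ a phase. We call it the geometric phase.

Put $V=\bbC^{n+\ell}$ and $\hat R=\bbC[x_1,\dots,x_{n+\ell}]$. The R-degree $r_i$ of $x_i$ is $0$ for $i\le n$ and $2$ for $i>n$. The two gradings correspond to an action of $\hT=\bbT\times\bbC^\times$, whose second factor scales the $p_a$. Homogeneous always means homogeneous for $\hT$.

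Let $\hat M$ be the kernel of $\bbZ^{n+\ell}\to\Lambda$, $e_i\mapsto w_i$. It contains $\calb$, and the $\hat v_i$ are the coordinate functionals on $\hat M$. The affine toric variety of $C$ is $\bar Y=\operatorname{Spec}\hat R^\bbT$. We write $O_\tau$ for its orbits and $o=O_C$ for its fixed point. Every non-constant invariant monomial involves some $p_a$. Hence the R-action contracts $\bar Y$ to $o$.

Fix a phase, and abbreviate $U=U_\hP$ and $\calc=\calc_\hP$. A point $x$ lies in $U$ if and only if $\{i:x_i=0\}$ is a cone of $\hP$. The quotient $Y=U/\bbT$ is the simplicial toric variety of $\hP$, and $\pi:Y\to\bar Y$ is projective.

Let $\calh$ be the homotopy category of graded matrix factorizations of $W$ of finite rank over $\hat R$. It is equivalent to the graded singularity category of $\hat S=\hat R/(W)$ \cite{Or}, and the shift of R-degree by $2$ is $[2]$. By definition, $\calc$ is the quotient of $\calh$ by the objects that come from $\hat S$-modules supported on $V\setminus U$. Equivalently, with $U^0=U\cap\{W=0\}$,
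\begin{equation}\label{sing}
\calc=D^b[U^0/\hT]\,/\Perf[U^0/\hT].
\end{equation}
We use the known equivalence $\calc\cong D^b(X)$ \cite[Theorems 2 and 3]{HW}. See \cite{Hi1,BFK,HL} for the present generality and for dg enhancements.

\section{Supports in the singularity category}\label{supports}

For $A,B\in\calh$, the sum
$$
H(A,B)=\bigoplus_{q\in\Lambda,\ j\in\bbZ}\Hom\bigl(A,\M^qB[j]\bigr)
$$
is the cohomology of the two-periodic complex of maps from $A$ to $B$. It is a finitely generated graded $\hat R$-module. Let $\supp A\subset V$ be the support of $H(A,A)$, that is, the zero set of the annihilator of $\id_A$. It is closed and $\hT$-invariant. The support of $H(A,B)$ lies in $\supp A\cap\supp B$, so the objects supported in a given subset form a thick subcategory.

\begin{lemma}\label{supp}
Let $A\in\calh$, and let $s,s'$ be homogeneous.
\begin{itemize}
\item[(a)] $\supp\N(s)A=\supp A\cap\{s=0\}$.
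\item[(b)] $\supp A\subset\Crit W$, with equality for some $A$.
\item[(c)] $A$ is zero in $\calc$ if and only if $\supp A\cap U=\emptyset$.
\item[(d)] If $ss'\cdot\id_A=0$, then $A$ lies in the thick subcategory generated by the twists of $\N(s)A$ and $\N(s')A$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $d_A^2=W$ shows that each $\partial_iW$ annihilates $\id_A$. So $\supp A\subset\Crit W\subset\{W=0\}$. A point $x$ with $W(x)=0$ lies outside $\supp A$ exactly when the fibre of $A$ at $x$ is an exact complex. Indeed, a contracting homotopy of the fibre lifts to a map whose boundary is invertible near $x$. On the fibre, $s$ acts by the scalar $s(x)$. This gives (a).

For (b), take the object defined by the coordinate ring of the reduced critical locus. At the generic point of a component of $\Crit W$, this module is the residue field of a non-regular local ring of $\hat S$. It is therefore not perfect there.

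For (c), a module supported on $V\setminus U$ gives an object supported there. Conversely, suppose $\supp A\cap U=\emptyset$. Choose monomials $f_1,\dots,f_r$ that cut out $V\setminus U$ and annihilate $\id_A$. Then a shift of $A$ is a summand of $\N(f_1)\cdots\N(f_r)A$. The latter is represented by a complex of $\hat S$-modules with cohomology supported on $V\setminus U$.

In (d), $A[1]$ is a summand of $\N(ss')A$, and the octahedral axiom applies.
\end{proof}

\begin{lemma}\label{proper}
The set $(\Crit W\cap U)/\bbT$ lies in $\pi^{-1}(o)$. In particular it is projective.
\end{lemma}

\begin{proof}
Take $A$ with $\supp A=\Crit W$, and let $f$ be a non-constant invariant monomial. It defines a morphism $A\to A[r]$ with $r>0$. In $D^b(X)$ the groups $\Hom(A,A[j])$ vanish for large $j$. Hence some power of $f$ factors, in $\calh$, through an object supported on $V\setminus U$. If $x\in\Crit W\cap U$, this power is null-homotopic on the fibre of $A$ at $x$. That fibre is not exact, so $f(x)=0$.
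\end{proof}

\section{The critical locus of a phase}\label{locus}

We first bound the dimension of the critical locus in all of $V$. The bound comes from the singularities of the divisor $G_1\cdots G_\ell=0$, including those over the unstable locus.

\begin{lemma}\label{lc}
The pair $(\bbC^n,\operatorname{div}(G_1\cdots G_\ell))$ is log canonical.
\end{lemma}

\begin{proof}
Let $P$ be the coarse space of $\bbP_\Sigma$, let $z_1,\dots,z_{n-k}$ be coordinates on its torus, and put
$$
\omega_0=\frac{x_1\cdots x_n}{G_1\cdots G_\ell}\;\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{n-k}}{z_{n-k}} .
$$
By the Calabi--Yau condition this is a rational form on $P$. Its divisor is $-\Delta$, where $\Delta=\sum_a\operatorname{div}G_a\ge0$. The orbifold charts of $P$ are \'etale in codimension one. In these charts, $\Delta$ has normal crossings near $X$, and $X$ is the intersection of its $\ell$ branches. By \cite[Proposition 5.20]{KM}, $(P,\Delta)$ is log canonical near $X$, and some divisor $E$ with centre in $X$ has log discrepancy $0$.

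We show that $(P,\Delta)$ is log canonical everywhere, following \cite{Am}. Take a projective log resolution $\tilde P\to P$ on which $E$ appears, and write
$$
\operatorname{div}_{\tilde P}\omega_0=A-D-B .
$$
Here $D$ is the reduced polar divisor, $B\ge0$ is supported in $D$, and $A\ge0$ has no component in common with $D$. The divisor $A$ is exceptional because $\Delta\ge0$. The image of $B$ misses $X$, so $B\cap E=\emptyset$.

Put $D'=D-E$, and let $K$ be the canonical divisor of $\tilde P$. The logarithmic Hodge spectral sequence degenerates \cite{De}, so
$$
H^1(\tilde P,K+D')\longrightarrow H^{n-k+1}(\tilde P\setminus D',\bbC)
$$
is injective. This map factors through $H^1(\tilde P\setminus D',K)$. Since $B$ is supported in $D'$, it also factors through $H^1(\tilde P,K+D'+B)$. Thus $H^1(K+D')\to H^1(K+D'+B)$ is injective. As $K+D'+B\sim A-E$, the restriction
$$
H^0(\tilde P,\calo(A-E))\longrightarrow H^0(B,\calo_B(A-E))=H^0(B,\calo_B(A))
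$$
is surjective. The left side is zero, because a function with poles only along $A$ is constant. If $B\ne0$, the canonical section of $\calo(A)$ gives a non-zero element on the right. Hence $B=0$.

Finally, split $(\bbC^\times)^n$ as the product of the torus of $P$ with $\bbT$, and let $u_1,\dots,u_k$ be coordinates on $\bbT$. Then
$$
\frac{dx_1\wedge\dots\wedge dx_n}{G_1\cdots G_\ell}=\pm\,\omega_0\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_k}{u_k}.
$$
This form has logarithmic poles along a normal crossing divisor on the complete variety $\tilde P\times(\bbP^1)^k$. It therefore has at most a simple pole along every divisor on every birational model, which is the assertion.
\end{proof}

\begin{proposition}\label{bound}
$\dim\Crit W\le n-\ell$.
\end{proposition}

\begin{proof}
The critical locus is given by $G_1=\dots=G_\ell=0$ and $\sum_ap_a\,dG_a=0$. Stratify $\{G_1=\dots=G_\ell=0\}\subset\bbC^n$ by smooth irreducible subvarieties on which $(dG_a)_a$ has constant rank. Let $S$ be a stratum of codimension $c$, with rank $\rho$. The part of $\Crit W$ over $S$ has dimension $(n-c)+(\ell-\rho)$. So we must show that $c+\rho\ge2\ell$.

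After renumbering the $G_a$, choose local coordinates at a point of $S$ with $S=\{y_1=\dots=y_c=0\}$ and $y_a=G_a$ for $a\le\rho$. Along $S$, every $dG_a$ lies in the span of $dy_1,\dots,dy_\rho$. Hence
$$
G_a\in(y_1,\dots,y_\rho)+(y_1,\dots,y_c)^2\qquad\text{for all }a .
$$
Consider the monomial valuation with weight $2$ on $y_1,\dots,y_\rho$ and weight $1$ on $y_{\rho+1},\dots,y_c$. Its log discrepancy on $\bbC^n$ is $c+\rho$, and its value on $G_1\cdots G_\ell$ is at least $2\ell$. Lemma \ref{lc} gives the inequality.
\end{proof}

For generic polynomials the critical locus can be read off from $\calb$. Given a set of indices $\sigma$ and $i\in\sigma$, put
$$
\calb_{\sigma,i}=\{b\in\calb: b_i=1,\ b_j=0\text{ for }j\in\sigma\setminus\{i\}\},\qquad
\sigma'=\{i\in\sigma:\calb_{\sigma,i}\ne\emptyset\}.
$$
Call $\sigma$ \emph{critical} if it lies in no proper face of $C$, and if for every $S\subset\sigma'$ the Minkowski sum $\sum_{i\in S}\conv\calb_{\sigma,i}$ has dimension at least $|S|$.

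\begin{proposition}\label{critical}
Let the $G_a$ be generic. The $x_i$ with $i\in\cali$ have a common zero on $\Crit W\cap U$ if and only if $\cali$ is contained in a critical cone of $\hP$. Moreover, $e_\hP$ is the maximum of $n+\ell-k-|\sigma|-|\sigma'|$ over the critical cones $\sigma$ of $\hP$.
\end{proposition}

\begin{proof}
Consider the torus on which exactly the $x_i$ with $i\in\sigma$ vanish. By Lemma \ref{proper}, we may assume that the cone $\sigma$ lies in no proper face of $C$. Then every monomial of $W$ contains some $x_i$ with $i\in\sigma$. On this torus, $\partial_iW$ therefore vanishes identically unless $i\in\sigma'$. For $i\in\sigma'$ it is a polynomial with exponents in $\calb_{\sigma,i}-e_i$. The sets $\calb_{\sigma,i}$ are disjoint, so these polynomials are independent and generic. By the theorem of Bernstein and Khovanskii \cite{Kh2}, such a system has a solution exactly under the stated condition on Minkowski sums. The solution set then has codimension $|\sigma'|$.
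\end{proof}

\section{Autoequivalences: The sharp relations}\label{main}

Let $\calf_j\subset\calh$ be the thick subcategory of objects $A$ with $\dim(\supp A\cap U)/\bbT\le j$. By Lemma \ref{supp}, $\calc=\calh/\calf_{-1}$, and $\calf_j=\calh$ exactly when $j\ge e_\hP$.

Fix $j\ge0$. Let $Z$ range over the irreducible, closed, $\hT$-invariant subsets of $\Crit W$ with $\dim(Z\cap U)/\bbT=j$. Let $\calf_Z\subset\calf_j$ consist of the objects whose support contains no such set other than $Z$. Let $\bbT_Z$ be the finite group of elements of $\bbT$ that fix $Z$ pointwise.

\begin{lemma}\label{layers}
\begin{itemize}
\item[(a)] $\calf_j$ is the smallest thick subcategory containing $\calf_{j-1}$ and all the $\calf_Z$.
\item[(b)] For $Z\neq Z'$, the categories $\calf_Z$ and $\calf_{Z'}$ are orthogonal in $\calh/\calf_{j-1}$.
\item[(c)] If $q\in\Lambda$ is trivial on $\bbT_Z$, then $\M^q$ is isomorphic to an even shift on $\calf_Z/\calf_{j-1}$.
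\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $A\in\calf_j$, and suppose that $\supp A$ contains two of our sets, $Z$ and $Z'$. Both are components of $\supp A$. Choose a homogeneous $s$ that vanishes on $Z$ but not on $Z'$. Choose a homogeneous $s'$ that vanishes on all the other components but not on $Z$. After passing to powers, $ss'\cdot\id_A=0$. The supports of $\N(s)A$ and $\N(s')A$ contain fewer of our sets than $\supp A$ does. We conclude by induction and Lemma \ref{supp}(d).

(b) Let $A\in\calf_Z$ and $B\in\calf_{Z'}$. Choose a homogeneous $s$ that annihilates $\id_B$ and does not vanish on $Z$. Multiplication by $s$ is a natural transformation on $\calh/\calf_{j-1}$. It is zero on $B$, and it is invertible on $A$ by Lemma \ref{supp}(a). So every morphism $B\to A$ in the quotient is zero.

(c) The characters trivial on $\bbT_Z$ are generated by the $w_i$ for which $x_i$ does not vanish on $Z$. For these $i$, the transformation $x_i:\id\to\M^{w_i}[r_i]$ is invertible on $\calf_Z/\calf_{j-1}$.
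\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Part (a) follows from parts (a), (b) and (c) of Lemma \ref{supp}. Part (c) follows from Proposition \ref{bound}, since $\bbT$ acts on $U$ with finite stabilizers and $n-\ell-k=\dim X$. In the geometric phase, the critical locus is $X$.

For (b), let $\calu_j$ be the filtration of Definition \ref{index} for $\M^{hq}$, pulled back to $\calh$. The character $hq$ is trivial on every $\bbT_Z$. So Lemma \ref{layers}(a),(c) and induction give $\calf_j\subset\calu_j$. This is the upper bound.

Now let $q$ lie in the interior of the chamber. Then $\calo(hq)$ descends to an ample line bundle $L$ on $Y$. For a finitely generated $\Lambda$-graded $\hat R$-module $E$, let $\bar E$ be the sheaf on $Y$ associated with $\bigoplus_{q'}E(q')$, where $q'$ runs over representatives of $\Lambda/h\Lambda$. The functor $E\mapsto\bar E$ is exact. Every character of every stabilizer occurs among the $q'$, so the support of $\bar E$ is $(\operatorname{Supp}E\cap U)/\bbT$. By Lemma \ref{proper},
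$$
P_{A,B}(m)=\chi\bigl(Y,\overline{H(A,B)}\otimes L^m\bigr)
$$
is a polynomial in $m$. Its degree is the dimension of the support of $\overline{H(A,B)}$. If $B\to B'$ has its cone in $\calf_{j-1}$, the long exact sequence shows that $P_{A,B}-P_{A,B'}$ has degree at most $j-1$. For $j=0$ this means that it vanishes.

Suppose inductively that $\calu_{j-1}=\calf_{j-1}$. Let $A$ be isomorphic to a shift of $\M^{hq}A$ in $\calh/\calf_{j-1}$. The two objects are joined by a roof of morphisms with cones in $\calf_{j-1}$. Hence $P_{A,A}(m+1)-P_{A,A}(m)$ has degree at most $j-1$. It follows that $\deg P_{A,A}\le j$, that is, $A\in\calf_j$. Thus $\calu_j=\calf_j$ for all $j$, and the index is $e_\hP+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Kzero}]
Put $\calq=\calf_j/\calf_{j-1}$ and $\calq_Z=\calf_Z/\calf_{j-1}$, and denote idempotent completion by $\natural$. Lemma \ref{layers}(a),(b) gives $\calq^\natural=\bigoplus_Z\calq_Z^\natural$. By Lemma \ref{layers}(c), the action of $\bbZ[\Lambda]$ on $K_0(\calq_Z^\natural)$ factors through the representation ring of $\bbT_Z$.

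Every $g\in\bbT_Z$ has $e_g\ge j$. So $\fb_j$ maps to zero in this representation ring, and it annihilates $K_0(\calq^\natural)$. The map $K_0(\calq)\to K_0(\calq^\natural)$ is injective \cite[Corollary 2.3]{Th}. The exact sequence
$$
K_0(\calf_{j-1})\to K_0(\calf_j)\to K_0(\calq)\to0
$$
now shows that $\fb_jK_0(\calf_j)$ lies in the image of $K_0(\calf_{j-1})$. Descending from $j=e_\hP$ to $j=0$ proves the first assertion. For the second, note that $t^{hq}-1$ lies in every $\fb_j$, and use Theorem \ref{first}(c).
\end{proof}

\section{Topological K-theory of the phases}\label{topological}

In this section all K-groups and cohomology groups have complex coefficients. We write $K^*_\bbT$ for topological K-theory that is equivariant for the maximal compact subgroup. Put $F=U\cap\{W=1\}$.

We use two facts about $\Ktop$. It is a localizing invariant of dg categories that commutes with filtered colimits \cite{Bl}. For a quasi-projective scheme $Z$ with a linearized action of a torus $\hT$, the groups $\Ktop_*(D^b[Z/\hT])$ are the equivariant Borel--Moore K-homology of $Z$. This identification is linear over the representation ring and compatible with pull-back and push-forward \cite{HLP}.

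\begin{proposition}\label{relative}
$\Ktop_i(\calc)\cong K^{-i}_\bbT(U,F)$ as $\bbC[\Lambda]$-modules.
\end{proposition}

\begin{proof}
\emph{Step 1. The restriction $\Perf[U/\hT]\to\Perf[U^0/\hT]$ induces an isomorphism on $\Ktop$.}

The R-action on $Y$ is given by the vector $v_R=\sum_a\hat v_{n+a}$. Its fixed components correspond to the cones $\sigma$ of $\hP$ with $v_R=\sum_{i\in\sigma}c_i\hat v_i$ and all $c_i\neq0$. For such a cone, put
$$
Z_\sigma=U\cap\{x_i=0,\ i\in\sigma\},\qquad U_\sigma=\bbC^\sigma\times Z_\sigma\subset U .
$$
The attracting set $S_\sigma$ is cut out in the open set $U_\sigma$ by the $x_i$ with $c_i<0$. Since $Y$ is projective over the contracted variety $\bar Y$, the $S_\sigma$ partition $U$, and they can be ordered so that all initial unions are open. By localization and excision, it suffices to compare perfect complexes supported on $S_\sigma$, on $[U_\sigma/\hT]$ and on $[(U_\sigma\cap U^0)/\hT]$.

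A positive multiple of $(c_i)$ is a cocharacter $\lambda$ of $\hT$. It fixes $Z_\sigma$ and gives $W$ positive weight. Let $\mathcal K$ be the Koszul complex of the $x_i$ with $c_i<0$. Both categories are generated by the objects $\mathcal K\otimes E$, where $E$ is pulled back from a perfect complex on $[Z_\sigma/\hT]$ of a single $\lambda$-weight. In both, the morphisms from $\mathcal K\otimes E$ to $\mathcal K\otimes E'$ are computed on $Z_\sigma$ as $R\Hom(E,E'\otimes\mathcal A)$.

On $U_\sigma$, the complex $\mathcal A$ is the tensor product of the symmetric algebra on the $x_i$ with $c_i>0$ and the exterior algebra on the duals of the $x_i$ with $c_i<0$. On $U_\sigma\cap U^0$ one takes in addition the cone of $W$, which adds one exterior generator of positive weight. In both cases $\mathcal A$ has non-negative weights, and its part of weight zero is $\calo_{Z_\sigma}$. So both categories have semiorthogonal decompositions indexed by the weight of $E$. Restriction identifies their components, which proves Step 1.

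\emph{Step 2.} By \eqref{sing} and Step 1, there is a long exact sequence
$$
\dots\to K^{-i}_\hT(U)\xrightarrow{\ \alpha\ }K^{-i}_\hT(U,U\setminus U^0)\to\Ktop_i(\calc)\to\dots
$$
Let $\xi$ be the character of $W$. The class $\alpha(1)$ is represented by the complex $W:\calo(-\xi)\to\calo$. Restriction from $V$ to $U$ is split surjective on equivariant derived categories \cite{HL}. So $K^*_\hT(U)$ and $K^*_\bbT(U)$ are generated by $1$ over the respective representation rings, and the Gysin sequence reduces to
$$
0\to K^*_\hT(U)\xrightarrow{1-\xi^{-1}}K^*_\hT(U)\to K^*_\bbT(U)\to0 .
$$
The composite of $\alpha$ with the map to $K^*_\hT(U)$ is $1-\xi^{-1}$. Therefore $\alpha$ is injective, and $\Ktop_*(\calc)=\operatorname{coker}\alpha$.

We have $K^*_\hT(U\setminus U^0)=K^*_\bbT(F)$. Divide the long exact sequence of the pair $(U,U\setminus U^0)$ by the acyclic subcomplex $\operatorname{im}\alpha\to\operatorname{im}(1-\xi^{-1})$. This gives an exact sequence
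$$
\dots\to\operatorname{coker}\alpha\to K^*_\bbT(U)\to K^*_\bbT(F)\to\dots
$$
The class $\alpha(1)$ restricts to zero in $K^0_\bbT(U,F)$, because $W=1$ on $F$. So this sequence maps to the sequence of the pair $(U,F)$, and the five lemma applies.
\end{proof}

For $g\in\bbT$, put $\sigma_g=\{i:w_i(g)\ne1\}$. The fixed locus $U^g$ is non-empty if and only if $\sigma_g$ is a cone of $\hP$. This holds for finitely many $g$, and they form the zero set of $\fa_\hP$. For these $g$, the variety $Y^g=U^g/\bbT$ is the orbit closure of $\sigma_g$ in $Y$. The localization and completion theorems \cite[Theorem 3.9]{FHT} give
\begin{equation}\label{sectors}
K^*_\bbT(U,F)\cong\bigoplus_gH^*(Y^g,F^g/\bbT),
\end{equation}
where $t^q$ acts on the summand of $g$ by $q(g)\exp c_1(q)$.

The restriction $\pi_g$ of $\pi$ to $Y^g$ is a toric fibration onto an orbit closure in $\bar Y$. Let $IC_\tau$ be the perverse intersection complex of $\bar O_\tau$. By \cite[Theorem D]{dCMM}, there are vector spaces $L^j_{g,\tau}$ such that
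\begin{equation}\label{decomposition}
R\pi_{g*}\bbC\cong\bigoplus_{\tau,j}L^j_{g,\tau}\otimes IC_\tau[-2j-\codim\tau].
\end{equation}
The class $c_1(q)$ acts on the perverse cohomology sheaves of this complex. The $IC_\tau$ are simple and pairwise distinct, so it acts through maps $L^j_{g,\tau}\to L^{j+1}_{g,\tau}$. We make $L_{g,\tau}=\bigoplus_jL^j_{g,\tau}$ a $\bbC[\Lambda]$-module by letting $t^q$ act as $q(g)\exp c_1(q)$.

\begin{lemma}\label{local}
$L_{\hP,\tau}\cong\bigoplus_gL_{g,\tau}$.
\end{lemma}

\begin{proof}
The module $L_{\hP,\tau}$ has finite length, so we may complete at each zero $g$ of $\fa_\hP$. If $\sigma_g\not\subset\tau$, both sides vanish at $g$. Assume that $\sigma_g\subset\tau$.

Over the affine chart of $\tau$, the map $\pi_g$ is the product of $O_\tau$ with a projective toric map $\pi':Y'\to\bar Y'$. Here $Y'$ is the toric variety of the star of $\sigma_g$ in the subdivision of $\tau$, and $\bar Y'$ is affine with a fixed point $y$. The space $L_{g,\tau}$ is the multiplicity space of the skyscraper sheaf at $y$ in $R\pi'_*\bbC$. For every other intersection complex, the support and cosupport conditions show that the map from the costalk at $y$ to the stalk is zero on cohomology. Also, $Y'$ retracts to the fibre $Q=\pi'^{-1}(y)$. Therefore, compatibly with the classes $c_1(q)$,
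$$
L_{g,\tau}=\operatorname{im}\bigl(H^*_Q(Y')\to H^*(Y')\bigr).
$$

By Poincar\'e duality, $H^*_Q(Y')$ is the homology of $Q$. This is pure \cite[Theorem B]{dCMM}. As $Q$ is a union of torus orbits, its homology is spanned by the classes of orbit closures. These correspond to the cones $\sigma\supset\sigma_g$ of $\hP$ whose smallest face in $C$ is $\tau$. The Stanley--Reisner presentation \cite{HS} reads
\begin{equation}\label{SR}
H^*(Y')=\operatorname{Sym}(\Lambda\otimes\bbC)\Big/\Bigl(w_i\ \ (i\notin\tau),\ \prod_{i\in\cali\setminus\sigma_g}w_i\ \ (\cali\text{ not a cone})\Bigr).
\end{equation}
In it, the class belonging to $\sigma$ is a non-zero multiple of $\prod_{i\in\sigma\setminus\sigma_g}w_i$.

In the completion of $\bbC[\Lambda]$ at $g$, the element $t^{w_i}-1$ is a unit for $i\in\sigma_g$, and a unit times $w_i$ otherwise. So \eqref{SR} is the completion of $\bbC[\Lambda]/(\fa_\hP+\fa_\tau)$. A generator $\kappa_\cali$ of $\fc_\tau$ becomes a unit times $\prod_{i\in\cali\setminus\sigma_g}w_i$. This is zero unless $\cali\cup\sigma_g$ is one of the cones $\sigma$ above, and every such cone occurs. Hence $\fc_\tau$ generates $L_{g,\tau}$.
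\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\phi$ be the vanishing cycle functor of $W$ on $\bar Y$, in the form
$$
\phi\mathcal E=(R\Gamma_{\operatorname{Re}W\le0}\,\mathcal E)|_{W=0}.
$$
It is exact for the perverse t-structure and commutes with proper push-forward \cite{KaS}. Let $\mathcal E$ be constructible along the orbits, and put $\bar F=\{W=1\}\subset\bar Y$. The R-action contracts $\bar Y$ to $o$, and it identifies $\{\operatorname{Re}W>0\}$ with the product of $\bar F$ and a half-plane. Hence
\begin{equation}\label{stalk}
(\phi\mathcal E)_o=R\Gamma(\bar Y,\bar F;\mathcal E).
\end{equation}

The function $W$ is $g$-invariant, so its critical points on $U^g$ are critical on $U$. By Lemma \ref{proper}, $\phi R\pi_{g*}\bbC$ is supported at $o$. Suppose that $L_{g,\tau}\ne0$. Then $\phi IC_\tau$ is a perverse sheaf supported at $o$, that is, a vector space $E_\tau$ in degree zero.

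For a complex supported at a point, perverse and ordinary cohomology agree. So the exactness of $\phi$ gives isomorphisms
$$
H^b(Y^g,F^g/\bbT)\cong\phi\bigl({}^pH^bR\pi_{g*}\bbC\bigr)=\bigoplus_{2j+\codim\tau=b}L^j_{g,\tau}\otimes E_\tau .
$$
They are natural for morphisms from $R\pi_{g*}\bbC$ to its shifts, and therefore they respect the action of $c_1(q)$. In view of Proposition \ref{relative}, \eqref{sectors} and Lemma \ref{local}, it remains to show that $\dim E_\tau=\mu_\tau$.

The stalks of $IC_\tau$ along $O_{\tau'}$ have Euler characteristic $(-1)^{\codim\tau}\gamma(\tau,\tau')$ \cite{Fi}. By \eqref{stalk},
$$
\dim E_\tau=(-1)^{\codim\tau}\sum_{\tau'\supset\tau}\gamma(\tau,\tau')\bigl(\chi(O_{\tau'})-\chi(\bar F\cap O_{\tau'})\bigr).
$$
For generic $G_a$, the last factor is $(-1)^{\codim\tau'}\vol(\tau')$, by the formula for the Euler characteristic of a generic hypersurface in a torus \cite{Kh1}. This gives \eqref{mu}.

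Finally, we show that $\chi(\bar F;IC_\tau)$ is constant on the space $\mathcal P$ of all transversal $(G_a)$. This space is Zariski open in $\bbC^\calb$, so it is connected. Lemma \ref{proper} applies to each of its points. The space $F^g/\bbT$ is the complement of $\{W=0\}$ in the compact orbifold $(Y^g\setminus\pi^{-1}(o))/\bbC^\times$, and $\{W=0\}$ is a smooth suborbifold by that lemma. By Ehresmann's theorem, the spaces $F^g/\bbT$ form a locally trivial fibration over $\mathcal P$. Their compactly supported cohomology groups therefore form local systems. By \eqref{decomposition} and proper base change, the sheaves with stalks $H^b_c(\bar F;IC_\tau)$ are direct summands of these local systems. So they have constant rank. Ordinary and compactly supported Euler characteristics agree, and the proof is complete.
\end{proof}

\section{Applications}\label{applications}

\subsection{Monodromy: the Jordan blocks}\

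Let $q$ lie in the interior of the chamber, and put $\delta=\dim\tau-|\sigma_g|$ and $\lambda_j=\dim L^j_{g,\tau}$. The $\lambda_j$ can be computed from \eqref{SR}. They are the coefficients of a local $h$-polynomial \cite{dCMM,KS}. The relative hard Lefschetz theorem for $\pi_g$ says that
$$
c_1(q)^{\delta-2j}:L^j_{g,\tau}\to L^{\delta-j}_{g,\tau}
$$
is an isomorphism for $2j\le\delta$. Theorem \ref{second} thus gives the Jordan form of $M^q$ on topological K-theory. Each triple $(g,\tau,j)$ with $2j\le\delta$ contributes $\mu_\tau(\lambda_j-\lambda_{j-1})$ blocks of size $\delta-2j+1$ with eigenvalue $q(g)$.

\subsection{The algebraic Grothendieck group}\

\begin{proposition}\label{algebraic}
The annihilator of $K_0(\calc_\hP)\otimes\bbC$ contains $\fa_\hP$ and $\fb_0\cdots\fb_{e_\hP}$, and it is contained in $(\fa_\hP:\fc_C)$. It is not determined by the toric data.
\end{proposition}

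\begin{proof}
The lower bounds are \cite[Corollary 1]{HW} and Corollary \ref{Kzero}. For the upper bound, consider
$$
K_0(\calc)\to K^0_\bbT(U,F)\to K^0_\bbT(U)=\bbC[\Lambda]/\fa_\hP .
$$
The last equality follows from \eqref{SR} with $\tau=C$; see also \cite{BH}. If $\cali$ lies in no proper face of $C$, then $W\in(x_i:i\in\cali)$. So $\hat R/(x_i:i\in\cali)$ defines an object of $\calc$, whose class maps to a unit times $\kappa_\cali$. Hence the image contains $\fc_C$.

For the last assertion, let $X$ be a curve of bidegree $(2,2)$ in $\bbP^1\times\bbP^1$, in the geometric phase. Then $K_0(X)=\bbZ\oplus\operatorname{Pic}X$, and $t^{(1,-1)}-1$ annihilates $K_0(X)\otimes\bbC$ if and only if $\calo_X(1,-1)$ is torsion. Any two non-isomorphic line bundles of degree two on an elliptic curve embed it in this way. So both cases occur.
\end{proof}

The relations of Theorem \ref{second} can also fail on $K_0$ for threefolds. Let $X$ be a very general hypersurface of degree $(2,2,2,2)$ in $(\bbP^1)^4$, with hyperplane classes $H_i$. The class $(H_1-H_2)(H_3-H_4)$ is primitive and non-zero on $(\bbP^1)^4$. Its restriction to $X$ is therefore homologically trivial. By Griffiths' theorem on Lefschetz pencils \cite[Section 8.2]{Vo}, it is not torsion in the Chow group. Thus $(t_1-t_2)(t_3-t_4)$ is a relation on topological K-theory, but not on $K_0(X)\otimes\bbQ$.

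\subsection{Some examples}\

\noindent\emph{One parameter.} Let $X(d_1,\dots,d_\ell)$ be a threefold in a weighted projective space that avoids the orbifold points. Put
$$
A(t)=\prod_{i\le n}(t^{w_i}-1),\qquad B(t)=\prod_a(t^{d_a}-1).
$$
In the non-geometric phase $\fa_\hP=(B)$, and $B$ is the relation found in \cite{HW}. We have $\fc_C=(A,B)$ and $\mu_C=1$. So the face $C$ contributes the cyclic module with annihilator $B/\gcd(A,B)$.

For a proper face $\tau$, the ideal $\fa_\tau$ is radical and contains $A$ and $B$. Hence $L_{\hP,\tau}$ is semisimple and is the same in both phases. Since $M$ is unipotent in the geometric phase, the proper faces contribute only trivial modules. They do contribute, because $H^3(X)\ne0$. The minimal polynomial of $M$ on topological K-theory in the non-geometric phase is therefore $\operatorname{lcm}\bigl(t-1,\,B/\gcd(A,B)\bigr)$. For instance:
$$
\begin{array}{|l|l|l|}
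\hline
X&\text{relation of \cite{HW}}&\text{minimal polynomial}\\
\hline
X(10)\subset\bbP(1,1,1,2,5)&t^{10}-1&(t-1)(t^4-t^3+t^2-t+1)\\
X(3,3)\subset\bbP^5&(t^3-1)^2&(t-1)(t^2+t+1)^2\\
X(6,6)\subset\bbP(1,1,2,2,3,3)&(t^6-1)^2&(t-1)(t^2-t+1)^2\\
X(2,2,2,2)\subset\bbP^7&(t^2-1)^4&(t-1)(t+1)^4\\
\hline
\end{array}
$$
The quartic factors are the characteristic polynomials of the hypergeometric monodromies of the mirror families \cite{DM}.

As a check on \eqref{mu}, take $X(3,3)$. Only the faces $0$ and $C$ contribute, and $\gamma(0,C)=2$. The other faces are simplicial. Each is the complement of $a\ge1$ of the $x_i$ and $b\ge1$ of the $p$'s, and has volume $3^{a-1}\binom{a+b-2}{b-1}$. The sum gives $\mu_0=-42+192-2=148$, which is $b_3(X)$.

\

\noindent\emph{An exoflop.} Let $X$ be a generic anticanonical threefold in the blow-up of $\bbP^4$ at a point. The degrees are $(1,-1)$ for $x_1,\dots,x_4$, then $(1,0)$ for $x_5$, $(0,1)$ for $x_6$, and $(-5,3)$ for $p$. The superpotential is
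$$
W=p\,(x_5^2f_3+x_5x_6f_4+x_6^2f_5),
$$
where $f_j$ is a form of degree $j$ in $x_1,\dots,x_4$. The proper faces of $C$ are unimodular, so only $0$ and $C$ contribute to Theorem \ref{second}.

Consider the chamber between $(1,0)$ and $(0,1)$. The minimal sets that are not cones are $\{x_1,\dots,x_5\}$, $\{x_6,p\}$ and $\{x_5,x_6\}$. The completion of $\bbC[\Lambda]/\fa_\hP$ at $g=1$ is $\bbC[H,E]/(E^2,EH,H^5)$, with $t_1=e^H$ and $t_2=e^E$. So the ideal $\fa_\hP$ allows $t_1$ a Jordan block of size $5$. The critical locus is the union of a singular quintic in $\{p=0\}$ and the rational curve $\{x_1=\dots=x_4=0\}$, on which $p$ is generically non-zero. Theorem \ref{first} and Corollary \ref{Kzero} give
$$
\N(x_1)\N(x_2)\N(x_3)\N(x_5)\cong0,\qquad (t_1-1)^4=0\ \text{ on }K_0(\calc_\hP),
$$
although $\{1,2,3,5\}$ is a cone of $\hP$. On topological K-theory, the full ideal of relations is
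$$
\bigl(\,t_2^3-1,\ (t_1-1)(t_2-1),\ (t_1-1)^4\,\bigr).
$$

In the next chamber, between $(0,1)$ and $(-5,3)$, the critical locus is a rational curve. For $q$ in this chamber, $\M^{hq}$ has index of unipotence $2$. The ideal of topological relations is the reduced ideal of the seven points $(\zeta,1)$ and $(1,\omega)$ with $\zeta^5=\omega^3=1$. Thus $\Lambda$ acts on $H^*(X,\bbC)$ through a group of order $15$, and the categorical index is strictly larger than the size of any Jordan block.

\end{document}
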